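\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Traces of BV functions on general open sets\\ and the strong boundary constant
\footnote{{\bf 2020 Mathematics Subject Classification}: 30L99, 26B30, 28A75
\hfill\break {\it Keywords\,}: boundary trace, rough trace, bounded variation,
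strong boundary, Federer's characterization, zero extension}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We strengthen Lahti's theorem on rough traces of BV functions in metric measure spaces.
The doubling and Poincar\'e assumptions near the boundary are replaced by an inequality
for balls centered at a single point. This inequality may fail on a $\sigma$-finite set in the zero extension
criterion, and it is not needed for the integrability of the rough trace.
In $\R^n$ we raise the density constant in the theorem from $e^{-O(n^2)}$ to $40^{-n}/3$.
We also show that the constant must be less than $2\log n/\sqrt n$, even for uniform domains,
so that no dimension-free constant exists.
\end{abstract}

\section{Introduction}

Let $(X,d,\mu)$ be a complete metric space with a doubling measure and a $(1,1)$-Poincar\'e inequality,
and let $\Om\subset X$ be open. A function $u$ on $\Om$ has the \emph{trace} $Tu(x)\in\R$ at $x\in\partial\Om$ if
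\[
\lim_{r\to0}\frac1{\mu(\Om\cap B(x,r))}\int_{\Om\cap B(x,r)}|u-Tu(x)|\,d\mu=0.
\]
Traces of BV functions are classical on Lipschitz domains \cite[Chapter 3]{AFP}, and were
constructed on fairly regular domains in metric spaces in \cite{LaSh,MSS}.
On irregular boundaries one can use instead the \emph{rough traces}
\[
T_*u(x):=\sup\{t\colon\theta^*(\{u>t\},x)>0\},\qquad
T_bu(x):=\sup\{t\colon\theta_*(\{u>t\},x)\ge b\},
\]
where $\theta^*$ and $\theta_*$ are the upper and lower densities; see
\cite[Section 9.5]{Maz} and \cite{BuMi,L-rough}.
For $E\subset X$ and $0<b\le1/2$, write $E_b:=\{\theta_*(E,\cdot)\ge b\}$.
The \emph{strong boundary} of $E$ is $\Sigma_bE:=E_b\cap(X\setminus E)_b$.

The closest earlier result is due to Lahti \cite[Theorem 1.1]{L-rough}.
It involves a small constant $\beta>0$ and the codimension one Hausdorff measure $\cH$.
The set $\Om$ is assumed to be \emph{PLB}: near $\cH$-a.e. point of $\partial\Om\cap\Om_\beta$,
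it coincides with an open set $W\subset\Om$ that is itself a doubling space with a $(1,1)$-Poincar\'e inequality.
The conclusions, for $u\in\BV(\Om)$, are that $Tu$ exists $\cH$-a.e. in $\partial\Om\cap\Om_\beta$,
that the integral of $|Tu|$ over this set equals the integral of $|T_*u|$ over $\partial\Om\cap\{\theta^*(\Om,\cdot)>0\}$,
and that the zero extension $u_0$ of $u$ is in $\BV(X)$ exactly when $\int_{\Sigma_\beta\Om}|Tu|\,d\cH<\infty$.

One would like to drop the PLB assumption and, in $\R^n$, to take $\beta=1/2$ or at least
$\beta$ independent of $n$. We show that none of this is possible as stated,
and we improve the theorem in both directions.

Call $x\in\partial\Om$ a \emph{Poincar\'e point} if $\theta_*(\Om,x)>0$ and a Poincar\'e inequality
holds on the sets $\Om\cap B(x,r)$ for small $r$, with constants that may depend on $x$
(Definition \ref{def:Ppoint}). Nothing is required of balls with other centers.
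Call $b$ \emph{admissible} if $\Sigma_b$ can replace the measure-theoretic boundary in Federer's characterization of sets of
finite perimeter (Definition \ref{def:admissible}). Lahti's constant $\beta$ is admissible.
Finally, we measure the jump of the zero extension by
\[
J_bu(x):=\mathcal L^1\big(\{t\in\R\colon x\in\Sigma_b\{u_0>t\}\}\big),\qquad x\in\partial\Om.
\]

\begin{theorem}\label{thm:main}
Let $b$ be admissible, let $\Om\subset X$ be any open set, and let $u\in\BV(\Om)$. Then
\begin{enumerate}[(1)]
\item $Tu(x)$ exists at $\cH$-a.e. Poincar\'e point $x$;
\item we have
\[
\int_{\partial\Om\cap\{\theta^*(\Om,\cdot)>0\}}T_*|u|\,d\cH=\int_{\partial\Om\cap\Om_b}T_b|u|\,d\cH;
\]
\item if every point of $\partial\Om\cap\Om_b$ outside a set of $\sigma$-finite $\cH$-measure is a Poincar\'e point,
then $u_0\in\BV(X)$ if and only if $\int_{\partial\Om}J_bu\,d\cH<\infty$.
\end{enumerate}
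If $\cH$-a.e. point of $\partial\Om\cap\Om_b$ is a Poincar\'e point, then
\begin{equation}\label{eq:special}
\int_{\partial\Om\cap\{\theta^*(\Om,\cdot)>0\}}|T_*u|\,d\cH=\int_{\partial\Om\cap\Om_b}|Tu|\,d\cH
\quad\text{and}\quad
\int_{\partial\Om}J_bu\,d\cH=\int_{\Sigma_b\Om}|Tu|\,d\cH.
\end{equation}
\end{theorem}

If $\Om$ is PLB, then $\cH$-a.e. point of $\partial\Om\cap\Om_\beta$ is a Poincar\'e point (Lemma \ref{lem:PLB}).
So the theorem contains that of \cite{L-rough}. It also covers sets with slits
(Example \ref{ex:slits}), and Claim (3) applies whenever $\partial\Om$ has $\sigma$-finite measure.
The hypothesis of Claim (3) cannot be omitted, even if $Tu$ exists everywhere (Example \ref{ex:Cantor}).

The larger $b$ is, the smaller is the part of the boundary that has to be examined.
That some $b>0$ is admissible was proved by Lahti \cite{L-newFed}, answering a question of Chleb\'ik \cite{Chl}.
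In $\R^n$, $n\ge2$, the value given in the arXiv version of \cite{L-newFed} is
\[
\beta=n^{13n/2}\,2^{-26n^2-64n-15}\,\omega_n^{-13},
\]
where $\omega_n$ is the volume of the unit ball. In the plane this is less than $10^{-76}$.
We know of no later improvement; the quantitative result of Eriksson-Bique \cite{EB} concerns upper densities.

\begin{theorem}\label{thm:constant}
Let $X=\R^n$ with $n\ge2$.
\begin{enumerate}[(1)]
\item Every $0<b\le 40^{-n}/3$ is admissible.
\item Let $b=\min\{1/2,\ 2\log n/\sqrt n\}$. There is a bounded uniform domain $\Om$ with
\[
\cH^{n-1}(\Sigma_b\Om)=0\quad\text{and}\quad P(\Om,\R^n)=\infty.
\]
\end{enumerate}
\end{theorem}

Thus Theorem \ref{thm:main} holds in the plane with $b=1/4800$.
Uniform domains are PLB by \cite[Theorem 4.4]{BS}, so in Claim (2) the function $u\equiv1$ violates the zero extension
criterion for this $b$ and all larger ones.
The failure of $b=1/2$ has a one-dimensional precedent in the work of Kolyada \cite{Kol} and Kurka \cite{Kur}
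on points of intermediate density; the main point of Claim (2) is the decay as $n\to\infty$.
We do not determine the optimal constant or its order of decay.
In particular, we do not know whether some negative power of $n$ is admissible.

The three claims of Theorem \ref{thm:main} are proved in Sections \ref{sec:existence}, \ref{sec:integrability},
and \ref{sec:extension}, and the two claims of Theorem \ref{thm:constant} in Sections \ref{sec:lower} and \ref{sec:upper}.

\section{Preliminaries}

We use the standard notions of analysis on metric spaces, for which we refer to \cite{BB}.
The space $X$ is complete and has at least two points. The Borel regular outer measure $\mu$ satisfies
$0<\mu(B(x,2r))\le C_d\mu(B(x,r))<\infty$ for all open balls, and
\[
\int_{B(x,r)}|w-w_{B(x,r)}|\,d\mu\le C_Pr\int_{B(x,\lambda r)}g\,d\mu
\]
whenever $g$ is an upper gradient of $w\in L^1_{\loc}(X)$. Here $w_A$ is the mean value of $w$ in $A$.
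We write $a\approx a'$ if $a,a'\in[0,\infty]$ are comparable with constants depending only on $C_d,C_P,\lambda$.

Following Miranda \cite{M}, the total variation of $w\in L^1_{\loc}(U)$ in an open set $U$ is
\[
\|Dw\|(U):=\inf\Big\{\liminf_{i\to\infty}\int_Ug_{w_i}\,d\mu\colon w_i\in N^{1,1}_{\loc}(U),\ w_i\to w\text{ in }L^1_{\loc}(U)\Big\},
\]
where $g_{w_i}$ is the minimal $1$-weak upper gradient. When finite, it extends to a Radon measure on $U$.
The space $\BV(U)$ consists of the functions $w\in L^1(U)$ with $\|Dw\|(U)<\infty$, and
$P(E,U):=\|D\chi_E\|(U)$. By the coarea formula \cite[Proposition 4.2]{M},
\begin{equation}\label{eq:coarea}
\|Dw\|(U)=\int_{-\infty}^\infty P(\{w>t\},U)\,dt.
\end{equation}
Level sets of a function on $\Om$ are understood as subsets of $\Om$, while $u_0$ is a function on $X$.

We set $\cH(A):=\lim_{R\to0}\cH_R(A)$, where $\cH_R(A)$ is the infimum of $\sum_j\mu(B(x_j,r_j))/r_j$ over
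countable covers of $A$ by balls of radii $r_j\le R$.
The densities $\theta_*(E,x)$ and $\theta^*(E,x)$ are the lower and upper limits of $\mu(E\cap B(x,r))/\mu(B(x,r))$ as $r\to0$.
The measure-theoretic boundary $\partial^*E$ is the set where both $E$ and $X\setminus E$ have positive upper density.
If $P(E,U)<\infty$, then $P(E,U)\approx\cH(\partial^*E\cap U)$, see \cite[Theorem 5.3]{A1} and \cite[Theorem 4.6]{AMP}.

\begin{definition}\label{def:admissible}
A number $0<b\le1/2$ is \emph{admissible} if for all open $U\subset X$ and measurable $E\subset X$,
\begin{enumerate}[(a)]
\item $P(E,U)<\infty$ implies $\cH((\partial^*E\setminus\Sigma_bE)\cap U)=0$, and
\item $\cH(\Sigma_bE\cap U)<\infty$ implies $P(E,U)<\infty$.
\end{enumerate}
\end{definition}

By \cite[Theorem 5.4]{A1} and \cite[Theorem 1.1]{L-newFed}, there is an admissible $\beta=\beta(C_d,C_P,\lambda)$.
For admissible $b$ we have, whether or not the two sides are finite,
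\begin{equation}\label{eq:comparable}
P(E,U)\approx\cH(\Sigma_bE\cap U).
\end{equation}

In $\R^n$ we write $|A|$ for the Lebesgue measure and $P(E):=P(E,\R^n)$. There $\cH$ is comparable to $\cH^{n-1}$.
By the theorems of De Giorgi and Federer \cite[Chapters 15 and 16]{Mag}, condition (a) holds for every $b\le1/2$, and
\begin{equation}\label{eq:DeGiorgi}
P(E,U)=\cH^{n-1}(\Sigma_{1/2}E\cap U)\quad\text{if $E$ has locally finite perimeter in $U$.}
\end{equation}

\section{Existence of traces}\label{sec:existence}

In Sections \ref{sec:existence}--\ref{sec:extension}, $\Om\subset X$ is an arbitrary open set and $b$ is admissible.

\begin{definition}\label{def:Ppoint}
A point $x\in\partial\Om$ is a \emph{Poincar\'e point} if $\theta_*(\Om,x)>0$ and there are $C,R>0$ and $\sigma\ge1$ such that
\[
\int_{\Om\cap B(x,r)}|w-w_{\Om\cap B(x,r)}|\,d\mu\le Cr\|Dw\|(\Om\cap B(x,\sigma r))
\]
for all $w\in\BV(\Om)$ and $0<r<R$.
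\end{definition}

\begin{lemma}\label{lem:PLB}
Let $x\in\partial\Om$ with $\theta_*(\Om,x)>0$. Suppose that $\Om\cap B(x,R)\subset W\subset\Om$, where
$W$ is open and $(W,d,\mu)$ supports a $(1,1)$-Poincar\'e inequality. Then $x$ is a Poincar\'e point.
\end{lemma}

\begin{proof}
Let $\lambda'$ be the dilation constant in $W$, let $w\in\BV(\Om)$, and let $r<R$.
There are $w_i\in N^{1,1}(W)$ with $w_i\to w$ in $L^1(W)$ and $\int_Wg_{w_i}\,d\mu\to\|Dw\|(W)$;
see \cite[Corollary 6.7]{LaSh} and \cite[Section 3]{L-rough}.
Let $F$ be the closed ball with center $x$ and radius $(2\lambda'+1)r$.
The definition of $\|Dw\|(W\setminus F)$ gives $\limsup_i\int_{W\cap F}g_{w_i}\,d\mu\le\|Dw\|(W\cap F)$.
Take $y\in W\cap B(x,r)$. The set $W\cap B(y,2r)$ contains $\Om\cap B(x,r)$, so the Poincar\'e inequality on it yields
\[
\int_{\Om\cap B(x,r)}|w_i-(w_i)_{\Om\cap B(x,r)}|\,d\mu\le Cr\int_{W\cap F}g_{w_i}\,d\mu.
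\]
Letting $i\to\infty$, we get the claim with $\sigma=2\lambda'+2$.
\end{proof}

The next lemma rests on a standard density argument.

\begin{lemma}\label{lem:osc}
Let $w\in\BV(\Om)$. At $\cH$-a.e. Poincar\'e point $x$, the means $m_w(r):=w_{\Om\cap B(x,r)}$ satisfy
\begin{equation}\label{eq:osc}
\frac1{\mu(\Om\cap B(x,r))}\int_{\Om\cap B(x,r)}|w-m_w(r)|\,d\mu\to0
\quad\text{and}\quad
\sup_{r/2\le s\le r}|m_w(s)-m_w(r)|\to0
\end{equation}
as $r\to0$.
\end{lemma}

\begin{proof}
For $\tau>0$, let $A$ be the set of $x\in\partial\Om$ where
\[
\limsup_{r\to0}\frac{r\|Dw\|(\Om\cap B(x,r))}{\mu(B(x,r))}>\tau.
\]
Let $K\subset\Om$ be compact and let $R<\dist(K,X\setminus\Om)$.
By the $5$-covering theorem there are disjoint balls $B_j=B(x_j,r_j)$ with $x_j\in A$, $r_j<R$, and
$\tau\mu(B_j)/r_j<\|Dw\|(\Om\cap B_j)$, such that the balls $5B_j$ cover $A$.
Hence $\cH_{5R}(A)\le C_d^3\tau^{-1}\|Dw\|(\Om\setminus K)$.
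Letting $R\to0$ and then letting $K$ exhaust $\Om$, we get $\cH(A)=0$.

So the above upper limit vanishes at $\cH$-a.e. $x\in\partial\Om$. If such an $x$ is a Poincar\'e point, then
the measures of $\Om\cap B(x,r/2)$ and $B(x,\sigma r)$ are comparable for small $r$.
This gives the first limit in \eqref{eq:osc}, and then also the second.
\end{proof}

\begin{lemma}\label{lem:dichotomy}
Let $w\in\BV(\Om)$, and let $t\ne0$ with $P(\{w>t\},\Om)<\infty$. At $\cH$-a.e. Poincar\'e point $x$, the relative density
\[
\lim_{r\to0}\frac{\mu(\{w>t\}\cap B(x,r))}{\mu(\Om\cap B(x,r))}
\]
exists and equals $0$ or $1$.
\end{lemma}

\begin{proof}
Let $E:=\{w>t\}$ if $t>0$ and $E:=\{w\le t\}$ if $t<0$. Then $\chi_E\in\BV(\Om)$.
For this function the first quantity in \eqref{eq:osc} is $2m(r)(1-m(r))$, where $m:=m_{\chi_E}$.
Thus $m(r)$ is close to $\{0,1\}$ for small $r$. By the second limit in \eqref{eq:osc}, it cannot pass from one value to the other.
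\end{proof}

We can now prove Claim (1) of Theorem \ref{thm:main}.

\begin{proposition}\label{prop:existence}
If $u\in\BV(\Om)$, then $Tu(x)$ exists at $\cH$-a.e. Poincar\'e point $x$.
\end{proposition}

\begin{proof}
First let $w\in\BV(\Om)$ be arbitrary. By \eqref{eq:coarea}, Lemma \ref{lem:dichotomy} applies to a countable dense set of levels $t$.
Let $x$ be a Poincar\'e point where \eqref{eq:osc} holds and all these level sets have a relative density.
Suppose that one of these levels satisfies $\liminf_{r\to0}m_w(r)<t<\limsup_{r\to0}m_w(r)$.
By \eqref{eq:osc}, the proportion of $\{w>t\}$ in $\Om\cap B(x,r)$ then tends to $0$ along one sequence of radii and to $1$ along another,
which is impossible. So at $\cH$-a.e. Poincar\'e point, $m_w(r)$ has a limit in $[-\infty,\infty]$.

Apply this to $u$ and to $v:=\psi\circ u$, where $\psi(t):=\dist(t,2\mathbb Z)$.
We have $v\in\BV(\Om)$, because $\psi$ is $1$-Lipschitz and $\psi(0)=0$.
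By \eqref{eq:osc}, $m_v(r)-\psi(m_u(r))\to0$, and so $\psi(m_u(r))$ converges.
The increments of the sequence $m_u(2^{-j})$ tend to zero. If this sequence tended to $\pm\infty$, then
$\psi(m_u(2^{-j}))$ would have both $0$ and $1$ as limit points.
Hence $m_u(r)$ has a finite limit, and by \eqref{eq:osc} this limit is $Tu(x)$.
\end{proof}

\begin{example}\label{ex:slits}
Let $Q:=(0,1)^2\subset\R^2$. Take disjoint open disks $D_j\subset Q$ with $\diam D_j\le\dist(D_j,\partial Q)$,
accumulating exactly on the bottom side of $Q$.
Let $I_j$ be the closed horizontal segment concentric with $D_j$ and of length $\frac12\diam D_j$, and let
$\Om:=Q\setminus\bigcup_jI_j$.

Let $w\in\BV(\Om)$ and consider it as a function on $Q$.
The Poincar\'e inequality in the slit disk and the trace theorem in the two half-disks give
$\|Dw\|(I_j)\le C\|Dw\|(D_j\setminus I_j)$, where $C$ is independent of $j$ by scaling.
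If $x\in\partial Q$ and $D_j$ meets $B(x,r)$, then $D_j\subset B(x,2r)$. Hence
\[
\|Dw\|(Q\cap B(x,r))\le C\|Dw\|(\Om\cap B(x,2r)).
\]
By the Poincar\'e inequality in the convex sets $Q\cap B(x,r)$, every point of $\partial Q$ is a Poincar\'e point.
The rest of $\partial\Om$ is $\sigma$-finite, so Claims (1)--(3) of Theorem \ref{thm:main} all apply.
On the other hand, the PLB condition fails at every point of the bottom side: each neighborhood of such a point contains a slit,
and the Poincar\'e inequality fails in small balls near the midpoint of the slit.
\end{example}

\section{Integrability of the rough trace}\label{sec:integrability}

The following proposition gives Claim (2) of Theorem \ref{thm:main}.
The use of the strong boundary of level sets comes from \cite[Section 4]{L-rough},
where it is applied at the points of $\partial\Om\setminus\Om_\beta$.

\begin{proposition}\label{prop:integrability}
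Let $u\in\BV(\Om)$ and $v:=|u|$. Then
\[
\cH(\{T_*v>t\})=\cH(\{T_bv>t\})\quad\text{for every }t\ge0.
\]
In particular, Claim (2) of Theorem \ref{thm:main} holds.
\end{proposition}

\begin{proof}
For $t>0$ let $E^t:=\{v>t\}$ and
\[
A(t):=\partial\Om\cap\{\theta^*(E^t,\cdot)>0\},\qquad A_b(t):=\partial\Om\cap(E^t)_b\subset A(t).
\]
Suppose that $P(E^t,\Om)<\infty$, which is true for a.e. $t$. We claim that $\cH(A(t))=\cH(A_b(t))$.
We may assume that $\cH(A_b(t))<\infty$. Since $\Sigma_bE^t\setminus\Om\subset A_b(t)$,
we get $\cH(\Sigma_bE^t)<\infty$ from \eqref{eq:comparable}, and thus $P(E^t,X)<\infty$.
By Definition \ref{def:admissible}(a), $\cH$-a.e. point of $A(t)$ then belongs to $\Sigma_bE^t$ or is a point of density one of $E^t$.
In both cases it belongs to $A_b(t)$, proving the claim.

We have $\{T_*v>t\}\subset A(t)\subset\{T_*v\ge t\}$, and likewise for $T_bv$ and $A_b(t)$.
The two distribution functions in the statement are nonincreasing, so it follows that they agree for a.e. $t>0$.
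Being right-continuous, they agree for all $t\ge0$.
Finally, $T_*v$ is nonnegative where $\theta^*(\Om,\cdot)>0$ and is $-\infty$ elsewhere, while
$T_bv$ is nonnegative on $\partial\Om\cap\Om_b$ and is $-\infty$ elsewhere. Now Cavalieri's principle gives Claim (2).
\end{proof}

\section{Zero extension}\label{sec:extension}

The set of pairs $(x,t)$ with $x\in\Sigma_b\{u_0>t\}$ is Borel, since
$\mu(B(x,r)\cap\{u_0>t\})$ is lower semicontinuous in $(x,t)$ and the densities can be computed along rational radii.
In particular, $J_bu$ is a Borel function.
For $t>0$ we have $\{u_0>t\}\subset\Om$, and for $t<0$ we have $X\setminus\{u_0>t\}\subset\Om$. Thus
\begin{equation}\label{eq:inside}
\Sigma_b\{u_0>t\}\subset\Om_b\subset\overline\Om\quad\text{for }t\ne0,
\end{equation}
and $J_bu=0$ outside $\Om_b$.

Suppose that $Tu(x)$ exists and $t\notin\{0,Tu(x)\}$.
Up to a set of density zero at $x$, the set $\{u_0>t\}$ is $\Om$ or $X\setminus\Om$ if $t$ lies between $0$ and $Tu(x)$,
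and it is $\emptyset$ or $X$ otherwise. Therefore
\begin{equation}\label{eq:J}
J_bu(x)=|Tu(x)|\,\chi_{\Sigma_b\Om}(x)\quad\text{whenever $Tu(x)$ exists.}
\end{equation}

\begin{proposition}\label{prop:extension}
Under the hypothesis of Claim (3) of Theorem \ref{thm:main}, every $u\in\BV(\Om)$ satisfies
\[
\|Du_0\|(X)\approx\|Du\|(\Om)+\int_{\partial\Om}J_bu\,d\cH.
\]
\end{proposition}

\begin{proof}
By Proposition \ref{prop:existence}, we can split $\partial\Om\cap\Om_b$ into Borel sets $N$ and $A$,
where $N$ is $\sigma$-finite and every point of $A$ is a Poincar\'e point at which $Tu$ exists.
Write $S_t:=\Sigma_b\{u_0>t\}$. By \eqref{eq:comparable} and \eqref{eq:inside}, for $t\neq 0$ we have
\begin{equation}\label{eq:split}
P(\{u_0>t\},X)\approx P(\{u>t\},\Om)+\cH(S_t\cap N)+\cH(S_t\cap A).
\end{equation}
Since $N$ is $\sigma$-finite, Fubini's theorem gives $\int_\R\cH(S_t\cap N)\,dt=\int_NJ_bu\,d\cH$.

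On $A$ we use Lemma \ref{lem:dichotomy} instead. Let $t>0$ with $P(\{u>t\},\Om)<\infty$.
At $\cH$-a.e. $x\in S_t\cap A$, the set $\{u>t\}$ has relative density $1$, and so $x\in\Sigma_b\Om$ and $Tu(x)\ge t$.
Conversely, every $x\in A\cap\Sigma_b\Om$ with $Tu(x)>t$ belongs to $S_t$. Hence
\[
\cH(A\cap\Sigma_b\Om\cap\{Tu>t\})\le\cH(S_t\cap A)\le\cH(A\cap\Sigma_b\Om\cap\{Tu\ge t\}).
\]
The outer terms agree for all but countably many $t$.
For $t<0$ the same argument applies to $\{u\le t\}$, with the sets $\{Tu<t\}$ and $\{Tu\le t\}$.
By Cavalieri's principle and \eqref{eq:J},
\[
\int_\R\cH(S_t\cap A)\,dt=\int_{A\cap\Sigma_b\Om}|Tu|\,d\cH=\int_AJ_bu\,d\cH.
\]
It remains to integrate \eqref{eq:split} and use \eqref{eq:coarea}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Claims (1)--(3) follow from Propositions \ref{prop:existence}, \ref{prop:integrability}, and \ref{prop:extension}.
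Suppose that $\cH$-a.e. point of $\partial\Om\cap\Om_b$ is a Poincar\'e point.
Then $Tu$ exists $\cH$-a.e. in this set, and \eqref{eq:J} gives the second equality in \eqref{eq:special}.

At the points of $\partial\Om\cap\Om_b$ where $Tu$ exists, we have $|T_*u|=|Tu|=T_b|u|$.
Moreover, $|T_*u|\le T_*|u|$ wherever $\theta^*(\Om,\cdot)>0$. This is clear if $T_*u(x)\ge0$.
If $T_*u(x)<-s<0$, then $\{u>-s\}$ has density zero at $x$, so $\{|u|\ge s\}$ has positive upper density and $T_*|u|(x)\ge s$.
Together with Claim (2), this gives
\[
\int_{\partial\Om\cap\Om_b}|Tu|\,d\cH
\le\int_{\partial\Om\cap\{\theta^*(\Om,\cdot)>0\}}|T_*u|\,d\cH
\le\int_{\partial\Om\cap\Om_b}T_b|u|\,d\cH=\int_{\partial\Om\cap\Om_b}|Tu|\,d\cH.\qedhere
\]
\end{proof}

\begin{example}\label{ex:Cantor}
Let $X=\R$, let $C$ be the ternary Cantor set with Cantor function $f$, and let $\Om:=(0,1)\setminus C$.
Take a continuous function $g$ on $[0,1]$ of unbounded variation with $g(0)=g(1)=0$.
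Then $u:=g\circ f$ is bounded and locally constant in $\Om$, so $u\in\BV(\Om)$.
Its zero extension agrees a.e. with a continuous function of unbounded variation.
Hence $Tu$ exists everywhere on $\partial\Om$ and $J_bu\equiv0$, but $u_0\notin\BV(\R)$.
By \eqref{eq:J}, also $\int_{\Sigma_b\Om}|Tu|\,d\cH=0$.
So neither form of the zero extension criterion holds for all open sets.
\end{example}

\section{An admissible constant in Euclidean spaces}\label{sec:lower}

In this section we prove Claim (1) of Theorem \ref{thm:constant}.
The plan is that of \cite{L-newFed}: remove a neighborhood of the strong boundary, regularize the remaining set by minimizing perimeter,
and show that a nontrivial $E$ would have a strong boundary point there.
The better constant comes from a different way of finding this point, and from the sharp isoperimetric and Brunn--Minkowski inequalities.

Fix a measurable set $E\subset\R^n$, $n\ge2$, and let
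\[
\delta:=20^{-n}/3,\qquad b:=2^{-n}\delta=40^{-n}/3.
\]
It is enough to treat this $b$. For $R>0$ define the closed set
\[
F^+(R):=\{x\in\R^n\colon|E\cap B(x,r)|\ge\delta\omega_nr^n\text{ for all }0<r\le R\},
\]
and define $F^-(R)$ in the same way with $\R^n\setminus E$ in place of $E$. These sets grow as $R$ decreases.
For an open set $O$ and $x\in O$, let $O(x,\rho)$ be the component of $O\cap B(x,\rho)$ that contains $x$.

\begin{lemma}\label{lem:point}
Let $O\subset\R^n$ be open and let $\rho_0>0$. Suppose that
\begin{equation}\label{eq:thick}
|O(x,\rho)|\ge\tfrac34\,2^{-n}\omega_n\rho^n\quad\text{for all }x\in O\text{ and }0<\rho\le\rho_0.
\end{equation}
If some component of $O$ meets both $F^+(8\rho_0)$ and $F^-(8\rho_0)$, then there is $z\in\overline O$ with
\begin{equation}\label{eq:good}
\min\{|E\cap B(z,r)|,\ |B(z,r)\setminus E|\}\ge b\,\omega_nr^n\quad\text{for all }0<r\le12\rho_0.
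\end{equation}
\end{lemma}

\begin{proof}
We first show that every set $O(x,\rho)$ with $\rho\le\rho_0$ meets $F^+(8\rho)\cup F^-(8\rho)$.
By symmetry we may assume that $A:=E\cap O(x,\rho)$ has measure at least $\frac38 2^{-n}\omega_n\rho^n$.
Suppose that $A$ does not meet $F^+(8\rho)$. Then each $a\in A$ has a radius $t(a)\le8\rho$ with $|E\cap B(a,t(a))|<\delta\omega_nt(a)^n$.

Fix $0<\theta<1$. As long as possible, choose $a_j\in A\setminus\bigcup_{i<j}B(a_i,t_i)$ such that
$t_j:=t(a_j)$ is at least $\theta$ times the supremum of $t(\cdot)$ over this set.
For $i<j$ we have $|a_i-a_j|\ge t_i\ge\theta t_j$, so the balls $B(a_j,\theta t_j/2)$ are disjoint.
They lie in $B(x,5\rho)$, and hence $\sum_jt_j^n\le(10\rho/\theta)^n$.
In particular $t_j\to0$ if the process does not stop, so the balls $B(a_j,t_j)$ cover $A$.
Thus $|A|\le\delta\omega_n(10\rho/\theta)^n$. Letting $\theta\to1$ gives $|A|\le\frac13 2^{-n}\omega_n\rho^n$, a contradiction.

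Now let $\rho_k:=(2/3)^k\rho_0$ and
\[
O_k^\pm:=\{x\in O\colon O(x,\rho_k)\cap F^\pm(8\rho_k)\ne\emptyset\}.
\]
These sets are open, since a path in $O\cap B(x,\rho_k)$ also lies in $B(x',\rho_k)$ for $x'$ near $x$.
We have just seen that $O_k^+\cup O_k^-=O$, and clearly $O\cap F^\pm(8\rho_k)\subset O_k^\pm$.
Therefore any connected subset of $O$ that meets both $F^+(8\rho_k)$ and $F^-(8\rho_k)$ contains a point of $O_k^+\cap O_k^-$.

By assumption, this gives a point $x_0\in O_0^+\cap O_0^-$.
If $x_k\in O_k^+\cap O_k^-$, then the connected set $O(x_k,\rho_k)$ meets both sets $F^\pm(8\rho_k)\subset F^\pm(8\rho_{k+1})$.
So it contains a point $x_{k+1}\in O_{k+1}^+\cap O_{k+1}^-$.
The points $x_k$ converge to some $z\in\overline O$ with $|z-x_k|\le3\rho_k$.
Hence there are $y_k^\pm\in F^\pm(8\rho_k)$ with $|z-y_k^\pm|<4\rho_k$.
If $8\rho_k\le r\le12\rho_k$, then $B(z,r)$ contains the balls $B(y_k^\pm,r-4\rho_k)$, whose radius lies in $[r/2,8\rho_k]$.
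This proves \eqref{eq:good} for such $r$. Since $8\rho_k=12\rho_{k+1}$, all radii up to $12\rho_0$ are covered.
\end{proof}

\begin{lemma}\label{lem:thick}
Let $\rho_0>0$, and let $Z\subset\R^n$ be a bounded set of finite perimeter such that
\begin{equation}\label{eq:minimal}
P(Z)\le P(Z\setminus A)+\frac{|A|}{4\rho_0}\quad\text{for all measurable }A\subset Z.
\end{equation}
Let $Z'$ be the set of points $z$ with $|Z\cap B(z,r)|>0$ for all $r>0$.
Then for every $\eps>0$, the set $O:=Z'+B(0,\eps)$ satisfies \eqref{eq:thick}.
\end{lemma}

\begin{proof}
Since $|Z\setminus Z'|=0$, we may assume that $Z\subset Z'$.
Let $x\in O$ and $\rho\le\rho_0$, and take $z\in Z'$ with $|x-z|<\eps$.
If $\rho\le2\eps$, then the convex set $B(x,\rho)\cap B(z,\eps)\subset O(x,\rho)$ contains a ball of radius $\rho/2$, and we are done.

Otherwise let $R:=\rho-2\eps$. Let $Y'$ be the set of points that can be joined to $z$ by a finite chain in
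$Z'\cap B(z,R)$ with steps shorter than $\eps$.
The set $Y'+B(0,\eps)$ is connected, contains $x$, and lies in $O\cap B(x,\rho)$. So it lies in $O(x,\rho)$.

The set $Y:=Y'\cap Z$ has distance at least $\eps$ from the rest of $Z\cap B(z,R)$, and
$m(t):=|Y\cap B(z,t)|$ is positive for all $t>0$. Consequently, for a.e. $0<t<R$ the set $A:=Y\cap B(z,t)$ satisfies
\[
P(A)=P(Y,B(z,t))+m'(t),\qquad P(Z\setminus A)=P(Z)-P(Y,B(z,t))+m'(t).
\]
The isoperimetric inequality, \eqref{eq:minimal}, and the bound $m(t)\le\omega_n\rho_0^n$ now give
\[
n\omega_n^{1/n}m^{1-1/n}\le P(A)\le2m'+\frac m{4\rho_0}\le2m'+\frac14\omega_n^{1/n}m^{1-1/n}.
\]
Thus $(m^{1/n})'\ge a\omega_n^{1/n}/2$ with $a:=1-1/(4n)$, and so $|Y'|^{1/n}\ge a\omega_n^{1/n}R/2$.
By the Brunn--Minkowski inequality,
\[
|O(x,\rho)|^{1/n}\ge\omega_n^{1/n}(aR/2+\eps)\ge\omega_n^{1/n}a\rho/2.
\]
Since $a^n\ge3/4$, the claim follows.
\end{proof}

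\begin{proof}[Proof of Theorem \ref{thm:constant}(1)]
Let $U$ be open with $M:=\cH^{n-1}(\Sigma_bE\cap U)<\infty$.
It is enough to show that $P(E\cap B)<\infty$ for every ball $B$ with $\overline B\subset U$,
because \eqref{eq:DeGiorgi} then gives $P(E,U)\le M$.
Fix such a ball and a larger concentric closed ball $B'\subset U$.

Let $\rho_0>0$, and let $K$ be the set of points $z\in B'$ that satisfy \eqref{eq:good}.
This is a compact subset of $\Sigma_bE\cap U$. So it is contained in a finite union $V$ of open balls with radii
$r_i\le\rho_0$ and $\sum_ir_i^{n-1}\le C(n)(M+1)$.
By compactness and lower semicontinuity, the functional $P(Z)+|B\setminus Z|/(4\rho_0)$ has a minimizer $Z$ among the measurable subsets of $B\setminus V$.
Comparison with $B\setminus V$ gives
\begin{equation}\label{eq:energy}
P(Z)+\frac{|B\setminus Z|}{4\rho_0}\le P(B)+P(V)+\frac{|V|}{4\rho_0}\le M_1,
\end{equation}
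where $M_1<\infty$ does not depend on $\rho_0$.

The minimizer satisfies \eqref{eq:minimal}. The set $Z'$ of Lemma \ref{lem:thick} is a compact subset of $\overline B\setminus V$,
and we may assume that $Z\subset Z'$.
Choose $\eps>0$ so small that the closure of $O:=Z'+B(0,\eps)$ lies in $B'\setminus K$.
By Lemmas \ref{lem:thick} and \ref{lem:point}, no component of $O$ meets both $F^+(8\rho_0)$ and $F^-(8\rho_0)$.

Let $G$ be the part of $Z$ lying in the components that meet $F^+(8\rho_0)$.
Then $G$ has distance at least $\eps$ from $Z\setminus G$, and so $P(G)\le P(Z)\le M_1$.
Moreover, $G$ contains $Z\cap F^+(8\rho_0)$ and does not meet $F^-(8\rho_0)$. By \eqref{eq:energy},
\[
|G\,\Delta\,(E\cap B)|\le4M_1\rho_0+|(B\cap E)\setminus F^+(8\rho_0)|+|(B\setminus E)\setminus F^-(8\rho_0)|.
\]
By the Lebesgue density theorem, the right-hand side tends to zero as $\rho_0\to0$.
Lower semicontinuity now gives $P(E\cap B)\le M_1$.
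\end{proof}

\section{The constant must decay with the dimension}\label{sec:upper}

In this section we prove Claim (2) of Theorem \ref{thm:constant}.
Most of the volume of a high-dimensional ball lies in a thin outer shell.
Removing part of such a shell from a half-space makes the density small at one boundary point.
Seen from its own points, on the other hand, the shell occupies little volume.
We will repeat this configuration at all scales.

Let $\Pi:=\{y\in\R^n\colon y_n<0\}$.

\begin{definition}\label{def:pattern}
Let $D\subset\Pi$ be the closure of a bounded smooth domain with connected boundary, and let $W:=\Pi\setminus D$.
We call $D$ a \emph{pattern} for $b$ if
\begin{enumerate}[(a)]
\item $|W\cap B(0,r)|<b\,\omega_nr^n$ for some $r>0$, and
\item for every $y\in D$ there is $r>0$ with $|B(y,r)\setminus W|<b\,\omega_nr^n$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:pattern}
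For every $n\ge2$ there is a pattern for $b=\min\{1/2,\ 2\log n/\sqrt n\}$.
\end{lemma}

\begin{proof}
If $b=1/2$, take the closed ball with center $-e_n$ and radius $1/10$, with $r=2$ in (a) and $r=1/2$ in (b).

Otherwise $n>600$. Let $\tau:=(\log n)/n$ and
\[
S:=\{y\colon1-\tau\le|y|\le1,\ y_n\le-3\tau\}.
\]
We check (a) and (b) for $S$ and $W=\Pi\setminus S$. The inequalities are strict and the radii are fixed, so they remain true
for a set $D\supset S$ obtained by enlarging $S$ slightly and rounding its edges.

The set $W\cap B(0,1)$ lies in $B(0,1-\tau)\cup\{-3\tau<y_n<0\}$.
Since $\omega_{n-1}/\omega_n\le\sqrt{(n+1)/(2\pi)}\le\sqrt n/2$, we get
\[
\frac{|W\cap B(0,1)|}{\omega_n}\le(1-\tau)^n+3\tau\frac{\omega_{n-1}}{\omega_n}\le\frac1n+\frac{3\log n}{2\sqrt n}<b.
\]

Next let $y\in S$ and $r^2:=8\tau$. A point $z\in B(y,r)\setminus W$ satisfies $z_n\ge0$ or $|z|\le1$.
In the first case, $z$ lies in the ball of squared radius $r^2-9\tau^2$ centered at the projection of $y$ to $\partial\Pi$.
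In the second case, using $|y|^2\ge1-2\tau$ and $\kappa:=3\tau$, we get
\begin{align*}
|z-(1-\kappa)y|^2&=(1-\kappa)|z-y|^2+\kappa|z|^2-\kappa(1-\kappa)|y|^2\\
&\le(1-\kappa)r^2+\kappa(\kappa+2\tau)=r^2-9\tau^2.
\end{align*}
Thus $B(y,r)\setminus W$ is covered by two closed balls of squared radius $r^2(1-9\tau/8)$, and
\[
\frac{|B(y,r)\setminus W|}{\omega_nr^n}\le2(1-9\tau/8)^{n/2}\le2n^{-9/16}<b.\qedhere
\]
\end{proof}

Recall that a domain $\Om$ is \emph{uniform} if, for some constant $C$, any $x,y\in\Om$ can be joined by a curve of length at most $C|x-y|$
such that at each point $z$ of the curve, the shorter of the two subcurves has length at most $C\dist(z,\partial\Om)$.

We say that a smooth open set $G$ is \emph{$\varrho$-round} if each boundary point is touched by a ball of radius $\varrho$ from both sides.
By moving points along normals, one obtains the following two facts for such $G$.
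\begin{enumerate}[(R1)]
\item If $x\in G$ and $t\le\varrho$, there is $y\in G$ with $|x-y|\le t$ and $\dist(y,\partial G)\ge t$.
\item If $x,y\in G_{[t]}:=\{z\in G\colon\dist(z,\partial G)\ge t\}$ and $t,|x-y|\le\varrho/10$,
then $x$ and $y$ can be joined in $G_{[t]}$ by a curve of length at most $2|x-y|$.
\end{enumerate}

Together with Lemma \ref{lem:pattern}, the next proposition completes the proof of Theorem \ref{thm:constant}.

\begin{proposition}
If there is a pattern for $b\le1/2$, then there is a bounded uniform domain $\Om\subset\R^n$ with
$\cH^{n-1}(\Sigma_b\Om)=0$ and $P(\Om)=\infty$.
\end{proposition}

\begin{proof}
\emph{Step 1: constants.}
Let $D$ be the pattern. By continuity and compactness, there are $0<\eta<1$ and finitely many radii with the following property.
Whenever $|y|<\eta$, we have $|W\cap B(y,r)|<(b-\eta)\omega_nr^n$ for one of these radii $r$.
Whenever $\dist(y,D)<\eta$, we have $|B(y,r)\setminus W|<(b-\eta)\omega_nr^n$ for one of them.
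Choose $R\ge1$ so that $B(0,R)$ contains $D$ and all these balls, and let $v$ be the smallest of their volumes.

Choose $0<c<1$ so small that $\dist(D,\partial\Pi)\ge5c$, that the interior of $D$ is $c$-round, and that
for $0<t\le c$, any two points $x,y$ of the hypersurface $\{\dist(\cdot,D)=t\}$ can be joined within it by a curve of length at most $|x-y|/c$.
The last condition can be met because $\partial D$ is smooth, compact, and connected. Set
\[
L:=4R/c,\qquad a:=c/(2L),\qquad M:=3/a.
\]

\emph{Step 2: construction.}
Let $\Om_0:=B(0,1)$ and $s_0:=1$. Suppose that we have a smooth bounded open set $\Om_{k-1}$ with boundary $\Gamma_{k-1}$.
For a small $s_k>0$, take a maximal $10Rs_k$-separated set $P_k\subset\Gamma_{k-1}$.
For $p\in P_k$, let $\varphi_p$ be a similarity of ratio $s_k$ that takes $0$ to $p$, and $\Pi$ to the inner tangent half-space of $\Om_{k-1}$ at $p$.
We call the sets $\varphi_p(D)$ the holes of generation $k$, and define
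\[
\Om_k:=\Om_{k-1}\setminus\bigcup_{p\in P_k}\varphi_p(D).
\]
Since $\Gamma_{k-1}$ is smooth and compact, we can take $s_k$ so small that
\begin{enumerate}[(i)]
\item $(2R/\eta+10ML/c)\,s_k<s_{k-1}$;
\item distinct components of $\Gamma_{k-1}$ are more than $10Rs_k$ apart;
\item the holes of generation $k$ lie in $\Om_{k-1}$, at distance at least $4cs_k$ from $\Gamma_{k-1}$;
\item $|(\varphi_p^{-1}(\Om_{k-1})\,\Delta\,\Pi)\cap B(0,R)|\le\eta v/4$ for all $p\in P_k$;
\item the set $N_{k-1}:=\{\dist(\cdot,\Gamma_{k-1})\le2Rs_k\}$ has measure at most $\eta vs_{k-1}^n/4$.
\end{enumerate}
The holes of generation $k$ are at least $8Rs_k$ apart, and $\Om_k$ is smooth and $cs_k$-round.
Let $\Om$ be the interior of $\bigcap_k\Om_k$. By (i), all holes of generation greater than $k$ lie in $N_k$. Hence
\begin{equation}\label{eq:sandwich}
\Om_k\setminus N_k\subset\Om\subset\Om_k\quad\text{and}\quad\partial\Om\subset N_k.
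\end{equation}

\emph{Step 3: the strong boundary.}
Let $p\in P_k$. By (iv), (v), and \eqref{eq:sandwich}, the sets $\Om$ and $\varphi_p(W)$ differ inside $B(p,Rs_k)$
by a set of measure at most $\eta vs_k^n/2$.
Suppose that a point $z$ has distance less than $\eta s_k$ from $P_k$ or from a hole of generation $k$.
By Step 1, $z$ is then the center of a ball of radius at most $Rs_k$ in which $\Om$ or its complement has proportion less than $b-\eta/2$.

Now let $z\in\Sigma_b\Om\subset\partial\Om$. There is $m$ such that for all $k>m$, the point $z$ has distance at least $\eta s_k$ from $P_k$
and from the holes of generation $k$.
On the other hand, $\dist(z,\Gamma_k)\le2Rs_{k+1}<\eta s_k$ by \eqref{eq:sandwich} and (i).
Since $\Gamma_k$ consists of $\Gamma_m$ and the boundaries of the holes of generations $m+1,\dots,k$, it follows that
$\dist(z,\Gamma_m)\le2Rs_{k+1}$ for all $k>m$. So $z\in\Gamma_m$, and we have shown that
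\[
\Sigma_b\Om\subset\bigcup_{m=0}^\infty A_m,\qquad A_m:=\{z\in\Gamma_m\colon\dist(z,P_k)\ge\eta s_k\text{ for all }k>m\}.
\]
Let $z\in A_m$ and $k>m$. By the maximality of $P_k$ and (ii), there is $p\in P_k\cap\Gamma_m$ with $|z-p|<10Rs_k$.
The ball $B(p,\eta s_k)$ does not meet $A_m$. Thus $A_m$ has no point of density in the smooth hypersurface $\Gamma_m$,
and so $\cH^{n-1}(A_m)=0$. This proves that $\cH^{n-1}(\Sigma_b\Om)=0$.

If $P(\Om)$ were finite, it would be zero by \eqref{eq:DeGiorgi}. This is impossible for a nonempty bounded open set.

\emph{Step 4: uniformity.}
Write $d(x):=\dist(x,\partial\Om)$. Given $0<\rho\le2$, choose $k\ge0$ with $Ls_{k+1}\le\rho<Ls_k$, and let $t:=c\min\{\rho,s_k\}$.
Then $t\ge4Rs_{k+1}$ and $t\ge2a\rho$. By \eqref{eq:sandwich},
\begin{equation}\label{eq:deep}
(\Om_k)_{[t]}\subset\{x\in\Om\colon d(x)\ge a\rho\}.
\end{equation}
We claim that the following hold.
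\begin{enumerate}[(U1)]
\item For each $x\in\Om$ there is $x'\in\Om$ with $|x-x'|\le\rho$ and $d(x')\ge a\rho$.
\item If $x,y\in\Om$ satisfy $d(x),d(y)\ge\rho$ and $|x-y|\le M\rho$,
then they can be joined in $\Om$ by a curve of length at most $2|x-y|/c$ on which $d\ge a\rho$.
\end{enumerate}
Claim (U1) follows from \eqref{eq:deep} and (R1) applied to $\Om_k$.
In (U2), if $k=0$ we use the line segment.
If $k\ge1$, then $M\rho\le cs_{k-1}/10$ by (i), so (R2) gives a curve in $(\Om_{k-1})_{[\rho]}$ of length at most $2|x-y|$.
The closed $t$-neighborhoods of the holes of generation $k$ are disjoint and lie in $(\Om_{k-1})_{[t]}$, and their interiors contain neither $x$ nor $y$.
Follow the curve until it first meets one of them, and replace the part up to the last visit to that neighborhood by a curve on its boundary.
Continue in the same way. The length grows by at most the factor $1/c$, and the new curve lies in $(\Om_k)_{[t]}$.
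Now (U2) follows from \eqref{eq:deep}.

Finally, let $x,y\in\Om$ with $r:=|x-y|>0$. By (U1), for $j\ge0$ there are $x_j,y_j\in\Om$ with
\[
|x-x_j|,\ |y-y_j|\le2^{-j}r\quad\text{and}\quad d(x_j),\ d(y_j)\ge a2^{-j}r.
\]
Join $x_0$ to $y_0$ by (U2) with $\rho=ar$. Join $x_j$ to $x_{j+1}$, and $y_j$ to $y_{j+1}$, by (U2) with $\rho=a2^{-j-1}r$.
The pieces with index $j$ have length at most $6\cdot2^{-j}r/c$, and $d\ge a^22^{-j-1}r$ on them.
Their concatenation is a curve from $x$ to $y$ that satisfies the uniformity conditions, with a constant depending only on $a$ and $c$.
\end{proof}

\end{document}
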